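\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title[Quantum affine vertex algebras at root of unity]{Quantum affine vertex algebras at root of unity:\\ a correction and a short proof}
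\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69, 17B37}
\keywords{Quantum vertex algebra, root of unity, divided power, $\phi$-coordinated quasi-module}

\begin{document}

\begin{abstract}
Let $\zeta$ be a primitive $\wp$-th root of unity. Kong attached a $\Z_\wp$-module quantum vertex algebra $V$ to Lusztig's quantum affine algebra $\U_\zeta(\widehat\g)$ and an integer $\ell$. His main theorem states that the smooth weighted modules of level $\ell$ embed fully faithfully, with an explicit image, into the equivariant $\phi$-coordinated quasi-modules of $V$. We show that both fullness and the description of the image fail, because the currents do not determine the divided powers. We give a short proof of the corrected theorem, for all of Kong's $\g$, $\wp$ and $\ell$. The proposed image is isomorphic to the category of smooth weighted modules over the algebra without divided powers. The functor on $\U_\zeta(\widehat\g)$-modules is faithful, and it becomes full once $2\operatorname{rank}\g$ divided powers are retained.
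\end{abstract}

\maketitle

\section{Introduction}

Smooth modules of affine Lie algebras are modules of vertex algebras, and Frenkel and Jing \cite{FJ} asked for a parallel theory for quantum affine algebras. Etingof and Kazhdan \cite{EK} introduced quantum vertex operator algebras, in which locality is twisted by a Yang--Baxter operator. Li developed a version over $\C$ \cite{L1} and its $\phi$-coordinated quasi-modules \cite{L3}. The equivariant theory that we use is in \cite{JKLT1}. Over $\C[[\hbar]]$, Kong \cite{K1,K3} constructed the required algebras from Drinfeld currents.

The case of a root of unity was taken up in \cite{K}. Let $\g$ be a finite-dimensional simple Lie algebra with lacing number $r$, let $\zeta$ have order $\wp>2r$, and let $\ell\in\Z$. Let $\mathcal R$ be the category of smooth weighted modules of level $\ell$ over the divided power algebra $\U_\zeta(\widehat\g)$. Kong constructs a quantum vertex algebra $V=V^\ell_{\wp,\tau}(\g)$ and a functor $\mathcal Q$ from $\mathcal R$ to the equivariant $\phi$-coordinated quasi $V$-modules. His main theorem \cite[Theorem 3.9, Corollary 5.6, Theorem 5.7]{K} says that $\mathcal Q$ is fully faithful and that its image is the category $\mathcal O$ defined by conditions (O1)--(O3) below.

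Our aim was to simplify the proof, but \emph{the theorem is false as stated}. For example, let $\wp_i$ be the order of $\zeta_i^2$. At level $0$ the constant currents
\[
H_i(z)=\wp_i,\qquad \Psi_i^\pm(z)=1,\qquad X_i^\pm(z)=0
\]
on $W=\C$ satisfy all the relations $(\zeta1)$--$(\zeta12)$ of \cite{K}. Yet no one-dimensional $\U_\zeta(\widehat\g)$-module has this weight. What the currents present is the category $\mathcal S$ of smooth weighted modules for Drinfeld's relations at $q=\zeta$ together with $x_i^\pm(n)^{\wp_i}=0$. We prove the following.
\begin{enumerate}
\item $V$ is a $\Z_\wp$-module quantum vertex algebra (Theorem \ref{thm:V}).
\item The categories $\mathcal S$ and $\mathcal O$ are isomorphic (Theorem \ref{thm:main}).
\item $\mathcal Q$ is a faithful functor $\mathcal R\to\mathcal O$. A $V$-homomorphism between objects of $\mathcal R$ is $\U_\zeta(\widehat\g)$-linear exactly when it commutes with the operators $x_i^\pm(0)^{(\wp_i)}$ (Theorem \ref{thm:full}).
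\item In general $\mathcal Q$ is not full and misses objects of $\mathcal O$. Except possibly for $(\g,\wp)=(\mathfrak{sl}_2,4)$, there is no level at which it is an equivalence onto $\mathcal O$ (Theorem \ref{thm:counter}).
\end{enumerate}
Statements (1)--(3) hold for all $\g$, $\wp>2r$ and $\ell$. We take our definitions and the choice of currents from \cite{K}, but use none of its results. We do not treat its other parameters $\tau$ or the structure theory of its Section 6.

Three changes shorten the proof. First, the Serre relations and the nilpotency relations are converted into relations on fused currents by the $q$-binomial theorem in two letters. This replaces the completed algebras and the delta function expansions of \cite[Section 3.1]{K}. The conclusions have predecessors. The vanishing conditions that follow from the Serre relations are due to Enriquez \cite{E} and Ding and Jing \cite{DJ}, after \cite{DM}. Fused currents at roots of unity were computed with Hall--Littlewood polynomials, for the deformed Virasoro algebra, by Bouwknegt and Pilch \cite[Section 4]{BP}.

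Second, we define the Yang--Baxter operator directly on $V$, from a coaction and a bicharacter. No twistors or deformations are needed, and nothing has to be shown to descend to a quotient. The use of bicharacters comes from Borcherds \cite{Bo} (see also \cite{AB}), and the Hopf algebra is the lattice bialgebra of \cite{Bo,L2}. Such coactions were introduced in \cite{JKLT2}, and a related one appears in \cite[Section 6.1]{K}.

Third, one lemma moves relations between $V$ and its modules in both directions. Separate versions of the two directions are in \cite{L3,JKLT1,K}.

Section \ref{sec:qva} contains the general facts on quantum vertex algebras. Section \ref{sec:qaff} gives the current presentation of $\mathcal S$. Section \ref{sec:constr} constructs $V$, and Section \ref{sec:mod} determines its modules. Section \ref{sec:div} returns to the divided powers.

We regard $[n]_v=(v^n-v^{-n})/(v-v^{-1})$ and $\qb nk_v$ as Laurent polynomials in $v$, and put $\binom nk_{v^2}=v^{k(n-k)}\qb nk_v$. The symbol $\CT$ means the constant term in $z_1,z_2,\dots$, and $\sigma_k$ is the $k$-th elementary symmetric polynomial in these variables.

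\section{Quantum vertex algebras}\label{sec:qva}

In this section we recall the basic notions, compare relations in an algebra with relations in its modules, and give a criterion for being a quantum vertex algebra.

\subsection{Equivariant $\phi$-coordinated quasi-modules}

An element of $\Hom(W,W((z_1,\dots,z_k)))$ is called \emph{regular}, and for $k=1$ a \emph{field}. We treat two cases together:
\[
\begin{array}{llll}
\text{additive:}&\phi(z,z_0)=z+z_0,& t_{ab}=e^{z_b-z_a},& D=d/dz;\\
\text{multiplicative:}&\phi(z,z_0)=ze^{z_0},& t_{ab}=z_b/z_a,& D=z\,d/dz.
\end{array}
\]
Put $t=t_{12}$ and $P(t)=1-t^\wp$. In the additive case $P(t)$ is $z_1-z_2$ times a unit. A set of fields is \emph{compatible} if every product $a_1(z_1)\cdots a_k(z_k)$ of its members is made regular by a power of $\prod_{a<b}P(t_{ab})$. For such fields and $N\gg0$ put
\[
Y^\phi_\E(a(z),z_0)b(z)=P(e^{-z_0})^{-N}\big(P(t)^Na(z_1)b(z_2)\big)\big|_{z_1=\phi(z,z_0),\,z_2=z}.
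\]

Consider a linear map $Y_W$ from a space $V$ to a compatible set of fields on $W$, such that
\begin{equation}\label{eq:assoc}
Y_W(\vac,z)=1,\qquad Y^\phi_\E(Y_W(u,z),z_0)Y_W(v,z)=Y_W(Y(u,z_0)v,z).
\end{equation}
A \emph{nonlocal vertex algebra} is a triple $(V,Y,\vac)$ such that $(W,Y_W)=(V,Y)$ has these properties in the additive case and $Y(u,z)\vac\in u+zV[[z]]$. One writes $Y(u,z)\vac=e^{z\partial}u$. A \emph{$\Z_\wp$-module structure} on $V$ is an automorphism $R$ with $R^\wp=1$. An \emph{equivariant module} is a pair $(W,Y_W)$ with these properties in the multiplicative case and with $Y_W(Ru,z)=Y_W(u,\zeta z)$. In the terminology of \cite{JKLT1}, it is a $(\Z_\wp,\chi_\phi)$-equivariant $\phi$-coordinated quasi-module with $\chi_\phi(s)=\zeta^{-s}$. In both cases, \eqref{eq:assoc} with $v=\vac$ gives $Y_W(\partial u,z)=DY_W(u,z)$.

The only theorem on vertex algebras that we quote is the following; see \cite{L1}, \cite[Theorem 4.8]{L3} and \cite[Theorem 3.11]{JKLT1}.

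\begin{thm}\label{thm:Li}
A compatible set $U$ of fields on $W$ generates under $Y_\E^\phi$ a nonlocal vertex algebra $\langle U\rangle_\phi$ of compatible fields, with vacuum $1_W$. In the multiplicative case, if $U$ is stable under $R:a(z)\mapsto a(\zeta z)$, then $R$ is a $\Z_\wp$-module structure on $\langle U\rangle_\phi$ and $W$ is a faithful equivariant module.
\end{thm}

\begin{rem}\label{rem:compat}
Let $U\ni1_W$ be a finite set of fields. Suppose that for all $a,b\in U$ there is a relation $P(t)^Na(z_1)b(z_2)=\sum f_k(t)b_k(z_2)a_k(z_1)$ with $a_k,b_k\in U$ and $f_k\in\C[t^{\pm1}]$. Then $U$ is compatible. Indeed, after multiplication by a power of $\prod P(t_{ab})$, any variable in a product can be moved to the right end, where its exponents are bounded below.
\end{rem}

Let $W$ be $V$ itself or an equivariant module. An \emph{exchange relation} is an equation $A_W=B_W$ between finite sums
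\[
A_W=\sum f_k(t)Y_W(u_k,z_1)Y_W(v_k,z_2),\qquad B_W=\sum f'_k(t)Y_W(v'_k,z_2)Y_W(u'_k,z_1),
\]
where $f_k,f'_k\in\C[t^{\pm1},P^{-1}]$. \emph{The coefficients are expanded in $\C((z_1))((z_2))$ on the left side and in $\C((z_2))((z_1))$ on the right side.} For $s\in\Z_\wp$, the shifts $A^s_W$, $B^s_W$ are obtained by replacing $u_k,u_k',t$ by $R^su_k,R^su_k',\zeta^{-s}t$. Put
\[
a_s(z)=\sum f_k(\zeta^{-s}e^{-z})Y(R^su_k,z)v_k,\qquad
b_s(z)=e^{z\partial}\sum f'_k(\zeta^{-s}e^{-z})Y(v'_k,-z)R^su'_k .
\]
These series in $V((z))$ do not depend on $W$.

\begin{lem}\label{lem:transfer}
\textup{(i)} If $A_W$ is regular, then $Y_W$ kills the polar part of $a_0$, and $A_W(z,z)$ is the image under $Y_W$ of the constant term of $a_0$.

\textup{(ii)} If $A_V^s=B_V^s$ for all $s$, then $A_W=B_W$ on every equivariant module $W$. The converse holds if $A_W=B_W$ on one faithful equivariant module.
\end{lem}

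\begin{proof}
For large $N$ the series $P^NA_W^s$ and $P^NB_W^s$ are regular, and \eqref{eq:assoc} gives
\begin{align*}
(P^NA^s_W)(\phi(z,z_0),z)&=P(e^{-z_0})^NY_W(a_s(z_0),z),\\
(P^NB^s_W)(\phi(z,z_0),z)&=P(e^{-z_0})^NY_W(b_s(z_0),z).
\end{align*}
For the second formula, substitute $z_2=\phi(z_1,-z_0)$ and then $z_1=\phi(z,z_0)$. The first formula proves (i).

Since $W((z_1))((z_2))\cap W((z_2))((z_1))=W((z_1,z_2))$, an exchange relation $A=B$ holds if and only if $P^NA=P^NB$ and this series is $P^N$ times a regular series. Applied to a vector, a regular series $G$ has Laurent polynomials as homogeneous components. So $G=0$ if and only if $G(\phi(z,z_0),z)=0$, and $(z_1-z_2)^N$ divides $G$ if and only if $z_0^N$ divides $G(\phi(z,z_0),z)$. Hence $A_V^s=B_V^s$ is equivalent to
\begin{equation}\label{eq:state}
a_s(z)=b_s(z)\in V[[z]].
\end{equation}
In the multiplicative case $A_W^s(z_1,z_2)=A_W(\zeta^sz_1,z_2)$, and $P$ is $\prod_s(z_1-\zeta^sz_2)$ times a unit. So $A_W=B_W$ if and only if \eqref{eq:state} holds modulo $\ker Y_W$ for all $s$. This proves (ii).
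\end{proof}

\subsection{Quantum vertex algebras and bicharacters}

A \emph{quantum vertex algebra} is a nonlocal vertex algebra with a linear map $S(z):V\ot V\to V\ot V\ot\C((z))$ that fixes all $v\ot\vac$ and $\vac\ot v$ and satisfies
\begin{gather}
S(z)S^{21}(-z)=1,\label{eq:unit}\\
S^{12}(z_1)S^{13}(z_1+z_2)S^{23}(z_2)=S^{23}(z_2)S^{13}(z_1+z_2)S^{12}(z_1),\label{eq:ybe}\\
\begin{aligned}
S(z)Y^{12}(z_0)&=Y^{12}(z_0)S^{23}(z)S^{13}(z+z_0),\\
S(z)Y^{23}(z_0)&=Y^{23}(z_0)S^{12}(z-z_0)S^{13}(z),
\end{aligned}\label{eq:hex}\\
\mathsf Y(u\ot v;z_1,z_2)=\mathsf Y\big(S(z_2-z_1)(v\ot u);z_2,z_1\big).\label{eq:loc}
\end{gather}
Here $\mathsf Y(u_1\ot\cdots\ot u_k;z_1,\dots,z_k)$ is the product $Y(u_1,z_1)\cdots Y(u_k,z_k)$, viewed by compatibility as a regular series divided by a power of $\prod_{a<b}(z_a-z_b)$. Thus \eqref{eq:loc} is the usual $S$-locality.

Let $\B=\C[y_\alpha^{\pm1},\partial y_\alpha,\partial^2y_\alpha,\dots]$ be the free commutative differential algebra on finitely many invertible elements $y_\alpha$. It is a vertex algebra with $Y(a,z)b=(e^{z\partial}a)b$. It is also a cocommutative Hopf algebra whose structure maps commute with $\partial$. As an algebra it is freely generated by the invertible group-like elements $y_\alpha^{[0]}=y_\alpha$ and the primitive elements $y_\alpha^{[k]}=\partial^k\log y_\alpha$, $k\ge1$.

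A \emph{bicharacter} is a bilinear map $\beta_z:\B\times\B\to\C((z))$ that turns the product and unit in either argument into the coproduct and counit in the other. It can be prescribed freely on pairs of the generators, provided that its values on pairs of group-like ones are nonzero. Given nonzero series $\beta_z(y_\alpha,y_{\alpha'})$, we prescribe
\begin{equation}\label{eq:beta}
\beta_z(y_\alpha^{[k]},y_{\alpha'}^{[l]})=(-1)^l\partial_z^{k+l}\log\beta_z(y_\alpha,y_{\alpha'})\qquad(k+l>0).
\end{equation}
Then $\beta_z(\partial a,b)=\partial_z\beta_z(a,b)=-\beta_z(a,\partial b)$, because this holds on generators and is preserved by products.

\begin{prop}\label{prop:bichar}
Suppose that $\beta_z(y_\alpha,y_{\alpha'})\beta_{-z}(y_{\alpha'},y_\alpha)=1$ for all $\alpha,\alpha'$. Let $\rho:V\to V\ot\B$, $v\mapsto\sum v_{(0)}\ot v_{(1)}$, be both a coaction and a homomorphism of nonlocal vertex algebras. Put
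\[
S(z)(v\ot u)=\sum v_{(0)}\ot u_{(0)}\ot\beta_z(v_{(1)},u_{(1)}).
\]
Then \eqref{eq:unit}--\eqref{eq:hex} hold. If \eqref{eq:loc} holds on a subcomodule that contains $\vac$ and generates $V$, then $(V,S)$ is a quantum vertex algebra.
\end{prop}

\begin{proof}
The vacuum condition follows from $\rho(\vac)=\vac\ot1$. Since $\B$ is cocommutative, all operators $S^{ab}$ commute, which gives \eqref{eq:ybe}. The convolution of $\beta_z(a,b)$ with $\beta_{-z}(b,a)$ is a bicharacter that is trivial on generators, which gives \eqref{eq:unit}. The identities \eqref{eq:hex} follow by inserting
\[
\rho(Y(u,z_0)u')=\sum Y(u_{(0)},z_0)u'_{(0)}\ot(e^{z_0\partial}u_{(1)})u'_{(1)}
\]
into either argument of $\beta_z$.

Call two subcomodules $M,M'$ local if \eqref{eq:loc} holds for $u\in M$, $v\in M'$. By \eqref{eq:unit} this relation is symmetric. Suppose that $M_1$ and $M_2$ are both local to $M$. For $u\in M_1$, $u'\in M_2$, $v\in M$, two exchanges give
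\[
\mathsf Y(u\ot u'\ot v;z_1,z_2,z_3)=\mathsf Y\big(S^{12}(z_3-z_1)S^{13}(z_3-z_2)(v\ot u\ot u');z_3,z_1,z_2\big).
\]
Put $z_1=z_2+z_0$ and expand in $z_0$. By \eqref{eq:assoc} and \eqref{eq:hex}, the result is \eqref{eq:loc} for the pair $Y(u,z_0)u'$, $v$. So the subcomodule spanned by the coefficients of $Y(M_1,z_0)M_2$ is local to $M$. As in Dong's lemma, it follows that $V$ is local to the generating subcomodule, and then to itself.
\end{proof}

\section{Quantum affine algebras at root of unity}\label{sec:qaff}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, and let $\widehat I=I\cup\{0\}$ index its untwisted affine extension. Put $r_i=r$ for long simple roots and for $i=0$, and $r_i=1$ for short ones. Put $q_i=q^{r_i}$ and $\zeta_i=\zeta^{r_i}$, and let $\wp_i$ be the order of $\zeta_i^2$. Since $\wp>2r$ and $-r_ia_{ij}\le r$, we have
\begin{equation}\label{eq:order}
\wp_i\ge2,\qquad \wp_i\ge1-a_{ij}\qquad(i,j\in I).
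\end{equation}
We also put
\[
\gamma=\zeta^{r\ell},\qquad g_{ij}(t)=\frac{\zeta_i^{a_{ij}}-t}{1-\zeta_i^{a_{ij}}t}=g_{ji}(t)=g_{ij}(1/t)^{-1},\qquad\delta(t)=\sum_{k\in\Z}t^k.
\]

\begin{de}
An object of $\mathcal S$ is a vector space with fields $H_i(z)=\sum H_i(k)z^{-k}$ and $x_i^\pm(z)=\sum x_i^\pm(k)z^{-k}$ for $i\in I$. We require that each $H_i(0)$ is diagonalizable with integer eigenvalues, that the series
\[
\psi_i^\pm(z)=\zeta_i^{\pm H_i(0)}\exp\Big(\pm\sum_{\pm k>0}(\zeta_i^k-\zeta_i^{-k})H_i(k)\frac{z^{-k}}k\Big)
\]
are fields, and that the following relations hold, with $t=z_2/z_1$:
\begin{align}
&[H_i(k),H_j(l)]=\delta_{k+l,0}\,k\,[a_{ij}]_{\zeta_i^k}[r\ell/r_j]_{\zeta_j^k}\gamma^{-|k|},\tag{D1}\\
&\begin{aligned}
[H_i(k),x_j^+(z)]&=[a_{ij}]_{\zeta_i^k}\gamma^{-|k|}z^kx_j^+(z),\\
[H_i(k),x_j^-(z)]&=-[a_{ij}]_{\zeta_i^k}\gamma^{-k}z^kx_j^-(z),
\end{aligned}\tag{D2}\\
&[x_i^+(z_1),x_j^-(z_2)]=\delta_{ij}\frac{\psi_i^+(\gamma^{-1}z_2)\delta(t)-\psi_i^-(\gamma^{-1}z_2)\delta(\gamma^{-2}t)}{\zeta_i-\zeta_i^{-1}},\tag{D3}\\
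&(1-\zeta_i^{\pm a_{ij}}t)x_i^\pm(z_1)x_j^\pm(z_2)=(\zeta_i^{\pm a_{ij}}-t)x_j^\pm(z_2)x_i^\pm(z_1),\tag{D4}\\
&\operatorname*{Sym}_{z_1,\dots,z_N}\sum_{k=0}^N(-1)^k\qb Nk_{\zeta_i}x_i^\pm(z_1)\cdots x_i^\pm(z_k)x_j^\pm(w)x_i^\pm(z_{k+1})\cdots x_i^\pm(z_N)=0,\tag{D5}\\
&x_i^\pm(n)^{\wp_i}=0\qquad(n\in\Z).\tag{D6}
\end{align}
In (D5), $i\ne j$ and $N=1-a_{ij}$. Morphisms are the linear maps that intertwine the fields.
\end{de}

Let $\U_q$ be the quantum affine algebra over $\C(q)$, with Chevalley generators $x_j^\pm,k_j^{\pm1}$ ($j\in\widehat I$) and canonical central element $\kappa$. By \cite{Be} it has Drinfeld generators $x_i^\pm(n)$ and $H_i(k)=kh_i(k)/[k]_{q_i}$ ($k\neq0$), which we normalize as in \cite{K}. They satisfy (D1)--(D5) after $\zeta$, $\gamma$, $\zeta_i^{H_i(0)}$ and $[r\ell/r_j]_{\zeta_j^k}$ are replaced by $q$, $\kappa$, $k_i$ and
\[
c_{jk}=(\kappa^k-\kappa^{-k})/(q_j^k-q_j^{-k}).
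\]
The divided powers $(x_j^\pm)^{(s)}=(x_j^\pm)^s/[s]_{q_j}!$ and the $k_j^{\pm1}$ generate a $\C[q^{\pm1}]$-algebra $\U_q^{\rm res}$, and $\U_\zeta=\U_\zeta(\widehat\g)$ is its specialization at $q=\zeta$. By \cite[Proposition 6.1]{CP}, $\U_q^{\rm res}$ contains the $H_i(k)$ and is generated by
\begin{equation}\label{eq:gens}
x_i^\pm(n)^{(s)},\quad k_i^{\pm1},\quad\kappa^{\pm1}\qquad(i\in I,\ n\in\Z,\ s\ge1).
\end{equation}

Write $\qb Kp_v=\prod_{s=1}^p(Kv^{1-s}-K^{-1}v^{s-1})/(v^s-v^{-s})$. A $\U_\zeta$-module is \emph{weighted} if it is a direct sum of spaces $W_\lambda$, indexed by the integral weights of $\g$, on which $k_i$ and $\qb{k_i}{\wp_i}_{q_i}$ act by the scalars obtained from $k_i=q_i^{\lambda(h_i)}$ at $q=\zeta$. Homogeneous elements of $\U_\zeta$ then shift weights by their $\g$-weight. The module has \emph{level $\ell$} if $\kappa$ and $\qb\kappa{\wp_0}_{q_0}$ act by the scalars obtained from $\kappa=q_0^\ell$. It is \emph{smooth} if the series $H_i$, $\psi_i^+$, $x_i^\pm$ are fields. The modules with these three properties form the category $\mathcal R$.

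\begin{lem}\label{lem:res}
Every $W\in\mathcal R$ is an object of $\mathcal S$, with $H_i(0)=\lambda(h_i)$ on $W_\lambda$.
\end{lem}

\begin{proof}
Relation (D6) holds because $[\wp_i]_{\zeta_i}=0$. It remains to see that $c_{jk}$ acts as $[r\ell/r_j]_{\zeta_j^k}$. This is clear unless $\zeta_j^{2k}=1$, and in that case $\wp_0$ divides $k$. Let $\mathcal A\subset\C(q)$ be the ring of functions regular at $\zeta$. Up to a unit of $\mathcal A[\kappa^{\pm1}]$, the element $\qb\kappa{\wp_0}_{q_0}$ is $(q-\zeta)^{-1}\prod_{0\le s<\wp_0}(\kappa^2-q_0^{2s})$. The product is congruent to $\kappa^{2\wp_0}-1$ modulo $q-\zeta$. Hence $(\kappa^{2\wp_0}-1)/(q-\zeta)$, and with it $c_{jk}$, is a polynomial over $\mathcal A$ in $\kappa^{\pm1}$ and $\qb\kappa{\wp_0}_{q_0}$. So $c_{jk}$ acts by the scalar obtained from $\kappa=q_0^\ell$.
\end{proof}

We now write down Kong's currents, in the additive and the multiplicative case at once. For $f=\sum f_kq^k\in\Z[q^{\pm1}]$ put
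\[
\{f\}_1(t)=\sum_kf_k\frac{1+\zeta^kt}{2-2\zeta^kt},\qquad\{f\}_2=t\frac d{dt}\{f\}_1 .
\]
The expansions of $\{f\}_1$ in powers of $t^{\pm1}$ are
\begin{equation}\label{eq:expand}
\pm\Big(\tfrac12f(1)+\sum_{\pm k>0}f(\zeta^k)t^k\Big).
\end{equation}

\begin{de}
A \emph{current system} is a family of fields $H_{i,m},\Psi^\pm_{i,m},X^\pm_{i,m}$ ($i\in I$, $m\in\Z_\wp$) satisfying (C1)--(C10) below. The first seven are exchange relations. In them an unprimed field has indices $i,m$, sign $\eps$ and variable $z_1$, and a primed field has indices $j,n$, sign $\eps'$ and variable $z_2$. We abbreviate $g=g_{ij}$, $\mathsf a=[a_{ij}]_{q_i}$, $\mathsf b_j=[r\ell/r_j]_{q_j}$, and we evaluate braces at $s=\zeta^{n-m}t$.
\begin{align}
HH'-\{\mathsf a\mathsf b_jq^{-r\ell}\}_2&=H'H-\{\mathsf a\mathsf b_jq^{r\ell}\}_2,\tag{C1}\\
\big(H-\eps'\{\mathsf a(q^{-2r\ell}-1)\}_1\big)\Psi'&=\Psi'\big(H-\eps'\{\mathsf a(1-q^{2r\ell})\}_1\big),\tag{C2}\\
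\big(H-\eps'\{\mathsf aq^{-r\ell}\}_1\big)X'&=X'\big(H-\eps'\{\mathsf aq^{r\ell}\}_1\big),\tag{C3}\\
\big(g(\gamma^{-2}s)/g(s)\big)^{\eps\eps'}\Psi\Psi'&=\big(g(s)/g(\gamma^2s)\big)^{\eps\eps'}\Psi'\Psi,\tag{C4}\\
g(\gamma^{-1}s)^{\eps\eps'}\Psi X'&=g(\gamma s)^{\eps\eps'}X'\Psi,\tag{C5}\\
(1-\zeta_i^{a_{ij}}s)XX'&=(\zeta_i^{a_{ij}}-s)X'X\qquad(\eps=\eps'),\tag{C6}\\
XX'-\delta_{ij}\Theta&=g(s)^{-1}X'X-\delta_{ij}\Theta\qquad(\eps=+,\ \eps'=-).\tag{C7}
\end{align}
Here $\Theta=(1-s)^{-1}-(1-\gamma^{-2}s)^{-1}\Psi^+_{j,n-r\ell}(z_2)$. Its two expansions differ by delta functions.

The last three relations prescribe the values of regular series on the diagonal $z_1=z_2=z$. The series in the next two are regular by (C4) and (C2):
\begin{gather}
\frac{g_{ii}(t)}{g_{ii}(\gamma^{-2}t)}\Psi^\pm_{i,m}(z_1)\Psi^\mp_{i,m}(z_2)\Big|_{z_1=z_2=z}=1,\tag{C8}\\
\begin{aligned}
\Big(\pm(H_{i,m-r_i}-H_{i,m+r_i})(z_1)-\{(q_i^2-q_i^{-2})(q^{-2r\ell}-1)\}_1(t)\Big)\Psi_{i,m}^\pm(z_2)\Big|_{z_1=z_2=z}\quad&\\
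=D\Psi^\pm_{i,m}(z).&
\end{aligned}\tag{C9}
\end{gather}
Finally, fix $i,j,m$ and a sign. Put $N=1-a_{ij}$ if $i\ne j$ and $N=\wp_i-1$ if $i=j$. Put $u_0=X^\pm_{j,m}$ and $u_k=X^\pm_{i,m+r_ia_{ij}+2r_i(k-1)}$ for $1\le k\le N$. We require
\begin{equation}
\no{u_N(z)\cdots u_1(z)u_0(z)}=0.\tag{C10}
\end{equation}
Here the product is formed with distinct variables and is multiplied by the left factor of (C6) for each pair. By (C6) the result is regular, so the variables can then be set equal.
\end{de}

The product in (C10) can be built one factor at a time:
\begin{equation}\label{eq:fuse}
\no{u_k(z)\cdots u_0(z)}=\prod_{l=0}^{k-1}(1-\zeta_i^{-2l}t)\;u_k(z_1)\,\no{u_{k-1}(z_2)\cdots u_0(z_2)}\,\Big|_{z_1=z_2=z}.
\end{equation}
In the multiplicative case we always require $a_{i,m}(z)=a_i(\zeta^mz)$, where $a$ is $H$, $\Psi^\pm$ or $X^\pm$ and $a_i=a_{i,0}$. It is then enough to check the relations for $m=n=0$.

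\begin{thm}\label{thm:pres}
The substitution $X_i^+(z)=x_i^+(z)$, $X_i^-(z)=(\zeta_i-\zeta_i^{-1})x_i^-(z)\psi_i^+(\gamma^{-1}z)^{-1}$ identifies $\mathcal S$ with the category of multiplicative current systems such that, for all $i\in I$,
\begin{itemize}
\item[(O1)] $H_i(0)$ is diagonalizable with integer eigenvalues,
\item[(O2)] $\psi_i^+(z)$ is a field,
\item[(O3)] $\Psi_i^\pm(z)=\psi_i^-(z)^{\pm1}\psi_i^+(z)^{\mp1}$.
\end{itemize}
\end{thm}

These are the three conditions of \cite[Section 5]{K}. We have included in (O1) the integrality required by $(\zeta9)$ of \cite{K}.

\subsection{Proof of Theorem \ref{thm:pres}}

We first compare (C10) with (D6) and (D5). Fix $v\in\C^\times$ and put $\omega=v^2$. We use the $q$-binomial theorem in its two forms:
\begin{equation}\label{eq:qbin}
\begin{gathered}
\prod_{k=0}^{N-1}(1+\omega^ku)=\sum_k\omega^{\binom k2}\binom Nk_\omega u^k,\\
(A+B)^N=\sum_k\binom Nk_\omega A^{N-k}B^k\quad\text{if }BA=\omega AB.
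\end{gathered}
\end{equation}

Let $e(z)=\sum e(n)z^{-n}$ be a field such that $(z_1-\omega z_2)e(z_1)e(z_2)$ is antisymmetric. Then $\prod_{a<b}(z_a-\omega z_b)\,e(z_1)\cdots e(z_N)$ is antisymmetric, hence regular and divisible by the Vandermonde determinant. Therefore
\[
e(z_1)\cdots e(z_N)=\Delta F,\qquad\Delta=\prod_{a<b}\frac{1-z_b/z_a}{1-\omega z_b/z_a},
\]
where $F$ is regular and symmetric and $\Delta$ is expanded in the $z_b/z_a$. Constant term identities proved for symmetric Laurent polynomials apply to such an $F$, one homogeneous component at a time.

\begin{lem}\label{lem:power}
If $\omega$ has order $N\geq 2$, then
\[
F(z,\omega z,\dots,\omega^{N-1}z)=\sum_{n\in\Z}(-1)^{(N-1)n}e(n)^Nz^{-Nn}.
\]
\end{lem}

\begin{proof}
Let $G$ be a symmetric Laurent polynomial. To a word of length $N$ in the letters $A,B$ assign the number $\CT(G\Delta\prod z_a)$, where $a$ runs over the positions of the letters $B$. Since $(z_a-\omega z_{a+1})G\Delta$ is antisymmetric in $z_a,z_{a+1}$, this functional respects the relation $BA=\omega AB$. By \eqref{eq:qbin}, $(A+uB)^N=A^N+u^NB^N$. Applying the functional gives $\CT(\sigma_kG\Delta)=0$ for $0<k<N$.

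The symmetric Laurent polynomials form the ring $\C[\sigma_1,\dots,\sigma_{N-1},\sigma_N^{\pm1}]$, and $\CT(\sigma_N^n\Delta)=\delta_{n,0}$. At the point $(z,\omega z,\dots,\omega^{N-1}z)$ we have $\sigma_k=0$ for $0<k<N$ and $\sigma_N=(-1)^{N-1}z^N$. So $\CT(G\Delta)$ is always the constant term of $G(z,\omega z,\dots,\omega^{N-1}z)$, and the latter involves only powers of $z^N$. Take $G=\sigma_N^nF$.
\end{proof}

\begin{lem}\label{lem:serre}
Let $\theta=v^{1-N}$, and let $e'(w)$ be a field with $(z-\theta w)e(z)e'(w)=(\theta z-w)e'(w)e(z)$. Write
\[
\prod_a(1-\theta w/z_a)\,e(z_1)\cdots e(z_N)e'(w)=\Delta F(z_1,\dots,z_N;w).
\]
Then $F$ is regular and symmetric in the $z_a$. The Serre relation \textup{(D5)}, with $e,e',v$ in place of $x_i^\pm,x_j^\pm,\zeta_i$, holds if and only if $F(\theta w,\theta\omega w,\dots,\theta\omega^{N-1}w;w)=0$.
\end{lem}

\begin{proof}
The first claim follows as above. The product of $e(z_1),\dots,e(z_N)$ with $e'(w)$ inserted before the last $k$ factors equals $\Delta_kF$, where
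\[
\Delta_k=\Delta\prod_{a\le N-k}\frac{z_a}{z_a-\theta w}\prod_{a>N-k}\frac{z_a}{\theta z_a-w}.
\]
The two products are expanded in $w/z_a$ and in $z_a/w$ respectively. For a symmetric Laurent polynomial $G$ in the $z_a$ put $\Lambda(G)=\CT\big(G\sum_k(-1)^k\qb Nk_v\Delta_k\big)$. The Serre relation says that $\Lambda(GF)=0$ for all $G$. So it is enough to prove
\begin{equation}\label{eq:eval}
\Lambda(G)=G(\theta w,\theta\omega w,\dots,\theta\omega^{N-1}w).
\end{equation}
This holds for $G=1$, since $\CT\Delta_k=\delta_{k,0}$.

Consider words with $N$ letters $A,B$ and one letter $E$. If $k$ letters follow $E$, assign to the word the value $\CT(G\Delta_k\prod z_a)$, with $a$ running over the positions of the $B$'s among the $N$ letters. This functional respects the relations
\begin{equation}\label{eq:words}
BA=\omega AB,\qquad(B-\theta wA)E=E(\theta B-wA).
\end{equation}
The second holds because $(z_a-\theta w)\Delta_k=(\theta z_a-w)\Delta_{k+1}$ for $a=N-k$.

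We now compute in the $\C[w^{\pm1}]$-algebra defined by \eqref{eq:words}. Let $L_C$, $R_C$ be left and right multiplication by $C$, and put $C_k=L_C-\theta\omega^kR_C$. For fixed $C$ these operators commute, and
\[
\Ser(C):=C_0\cdots C_{N-1}E=\sum_k(-1)^k\qb Nk_vC^{N-k}EC^k .
\]
Since $L_BL_A=\omega L_AL_B$ and $R_AR_B=\omega R_BR_A$, we have
\begin{equation}\label{eq:split}
(A+uB)_0\cdots(A+uB)_{N-1}=\sum_n\binom Nn_\omega u^nA_0\cdots A_{N-n-1}B_0\cdots B_{n-1}.
\end{equation}
Indeed, by \eqref{eq:qbin} and $\binom{c+d}2-cd=\binom c2+\binom d2$, the coefficient of $u^{b+d}L_A^aR_A^cL_B^bR_B^d$ on each side is $(-\theta)^{c+d}\omega^{\binom c2+\binom d2}\binom N{a,b,c,d}_\omega$.

The same two commutation rules give $B_kA_l=\omega A_{l-1}B_{k-1}$. The second relation in \eqref{eq:words} reads $B_0E=\theta wA_{N-1}E$. Hence $B_{n-1}\cdots B_0E=\theta\omega^{n-1}wA_{N-n}B_{n-2}\cdots B_0E$, and by induction
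\[
B_0\cdots B_{n-1}E=(\theta w)^n\omega^{\binom n2}A_{N-n}\cdots A_{N-1}E .
\]
With \eqref{eq:split} and \eqref{eq:qbin} this gives $\Ser(A+uB)=\prod_{k=0}^{N-1}(1+u\theta\omega^kw)\,\Ser(A)$. Apply the functional and take the coefficient of $u^n$:
\[
\Lambda(\sigma_nG)=\sigma_n(\theta w,\dots,\theta\omega^{N-1}w)\,\Lambda(G).
\]
As this holds for all $n$ and $G$, it implies \eqref{eq:eval}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
By \eqref{eq:expand}, (C1) is (D1). So on both sides we have (D1), (O1) and (O2), and $\Psi_i^\pm$ is to be given by (O3).

\emph{The substitution is invertible.} We need $\psi_i^+(z)^{-1}$ to be a field. Fix $w\in W$, and work in the commutative algebra generated by the $H_i(k)$, $k>0$, modulo the annihilator of $w$. Over this algebra, the exponent $a$ in $\psi_i^+$ and $e^a$ are both polynomials in $z^{-1}$. Comparing degrees in $(e^a)'=a'e^a$ shows that $a$ vanishes modulo every prime ideal. So $a$ is nilpotent and $e^{-a}$ is a polynomial.

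\emph{The relations involving $H$ and $\Psi$.} By (D1),
\begin{equation}\label{eq:Hpsi}
[H_i(k),\psi_j^\mp(z)]=[a_{ij}]_{\zeta_i^k}(\gamma^{-2|k|}-1)z^k\psi_j^\mp(z)\qquad(\pm k>0),
\end{equation}
and the commutator vanishes for $\pm k\le0$. By \eqref{eq:expand} this gives (C2). It also shows that (D2) is equivalent to
\begin{equation}\label{eq:HX}
[H_i(k),X_j^\pm(z)]=\pm[a_{ij}]_{\zeta_i^k}\gamma^{-|k|}z^kX_j^\pm(z),
\end{equation}
which is (C3). Assume these relations. We have $g(t)=\theta\exp\sum_{k>0}(\theta^k-\theta^{-k})t^k/k$ with $\theta=\zeta_i^{a_{ij}}$. So exponentiating \eqref{eq:Hpsi} and \eqref{eq:HX} gives
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_i^+(z_1)\psi_j^-(z_2)&=\big(g(\gamma^{-2}t)/g(t)\big)\,\psi_j^-(z_2)\psi_i^+(z_1),\\
\psi_i^\eps(z_1)X_j^\pm(z_2)&=g(\gamma^{-\eps}t)^{\pm1}X_j^\pm(z_2)\psi_i^\eps(z_1).
\end{aligned}
\end{equation}
Here, exceptionally, the factors are expanded in $t$ and in $t^\eps$ respectively. Thus both sides of (C4), and both sides of (C5), equal the product with all $\psi^-$ placed on the left and all $\psi^+$ on the right. This proves (C4), (C5) and (C8). By \eqref{eq:Hpsi}, the regular series in (C9) is
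\[
\pm\big((D\log\psi_i^-)(z_1)\,\Psi_i^\pm(z_2)-\Psi_i^\pm(z_2)\,(D\log\psi_i^+)(z_1)\big),
\]
so (C9) is the derivative of (O3).

\emph{The relations among the $X$.} Put $\chi_i(z)=(\zeta_i-\zeta_i^{-1})\psi_i^+(\gamma^{-1}z)^{-1}$. By \eqref{eq:psi}, (C7) is (D3) multiplied on the right by $\chi_j(z_2)$, and
\[
(1-\theta t)X_i^-(z_1)X_j^-(z_2)=\theta(1-\theta^{-1}t)\,x_i^-(z_1)x_j^-(z_2)\,\chi_i(z_1)\chi_j(z_2).
\]
Hence (C6) is equivalent to (D4).

Now take $e=x_i^\pm$, $e'=x_j^\pm$ and $v=\zeta_i^{\pm1}$. Moving all $\chi$'s to the right as above, we see that the regular product in (C10) is $\prod_{a<b}(1-z_b/z_a)F$, up to a nonzero constant and an invertible right factor. Here $F$ is that of Lemma \ref{lem:power} if $i=j$ and that of Lemma \ref{lem:serre} if $i\neq j$. The points $z_a$ at which (C10) evaluates it are distinct by \eqref{eq:order}. For either sign they are, up to order, the points in the corresponding lemma. So (C10) is equivalent to (D6) for $i=j$ and to (D5) for $i\ne j$.

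The substitution and its inverse commute with intertwining maps, so the morphisms also agree.
\end{proof}

\section{Construction of quantum vertex algebras}\label{sec:constr}

In this section we construct $V$. Elements $H_{i,m},\Psi_{i,m}^\pm,X_{i,m}^\pm$ of a nonlocal vertex algebra are called a \emph{current family} if their vertex operators form an additive current system.

\begin{thm}\label{thm:V}
There is a nonlocal vertex algebra $V$, generated by a current family, such that every current family in a nonlocal vertex algebra is the image of this one under a unique homomorphism. It is a quantum vertex algebra. The shift $m\mapsto m+1$ defines a $\Z_\wp$-module structure $R$, and $R\ot R$ commutes with $S(z)$.
\end{thm}

\begin{rem}
This is the universal property that characterizes $V_{\wp,\tau}^\ell(\g)$ in \cite[Section 4.4]{K}, where the generators are written $\xi^0_{i,m},\xi^{1^\pm}_{i,m},\xi^{2^\pm}_{i,m}$. Relations (C1)--(C8) are $(\tau1')$--$(\tau8')$ there, in a different order. Lemma \ref{lem:transfer}(i) turns (C9) into $(\tau9)$. By \eqref{eq:order}, the polynomial in \eqref{eq:fuse} has a simple zero at $t=1$. So the same lemma turns (C10) into the vanishing of the iterated zeroth product $(u_N)_0\cdots(u_1)_0u_0$, which is $(\tau11)$ for $i\ne j$ and $(\tau12)$ for $i=j$.
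\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:V}]
\emph{Existence.} Algebras generated by a current family have countable dimension, so we may choose a set $\{V_\nu\}$ of representatives of such algebras with their families. The generating fields act on $\bigoplus V_\nu$, and they are compatible by Remark \ref{rem:compat}. Let $V$ be the algebra that they generate by Theorem \ref{thm:Li}. Restriction of fields gives homomorphisms $V\to Y(V_\nu)\cong V_\nu$ with zero common kernel. So the generators of $V$ form a current family, and $V$ is universal. The relations are invariant under the shift of all second indices, which gives $R$.

\emph{The coaction.} Take $\B$ with generators $y_{i,m}$ ($i\in I$, $m\in\Z_\wp$). For $f=\sum f_kq^k\in\Z[q^{\pm1}]$ write $y_{i,m}^f=\prod_ky_{i,m+k}^{f_k}$. Put $\mathsf d=q^{-r\ell}-q^{r\ell}=(q_i^{-1}-q_i)\mathsf b_i$, and define
\begin{gather*}
\rho(X_{i,m}^\pm)=X_{i,m}^\pm\ot y_{i,m}^{\pm1},\qquad
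\rho(\Psi_{i,m}^\pm)=\Psi_{i,m}^\pm\ot y_{i,m}^{\pm\mathsf d},\\
\rho(H_{i,m})=H_{i,m}\ot1+\vac\ot\partial\log y_{i,m}^{\mathsf b_i}.
\end{gather*}
We claim that this is a current family in $V\ot\B$. Its fields arise from those of $V$ by multiplying by, or adding, power series $e^{z\partial}b$ that commute with all the fields. This visibly preserves (C1)--(C6), (C8) and (C10). The two expansions of $\Theta$ in (C7) differ by
\[
\big(\delta_{mn}-\delta_{m+2r\ell,n}\Psi^+_{j,m+r\ell}(z_2)\big)z_1^{-1}\delta(z_2/z_1).
\]
The element $y_{i,m}y_{i,n}^{-1}$ equals $1$ for $n=m$ and $y_{i,m+r\ell}^{\mathsf d}$ for $n=m+2r\ell$, so (C7) is preserved. Finally (C9) is preserved by the Leibniz rule, since $y_{i,m-r_i}^{\mathsf b_i}y_{i,m+r_i}^{-\mathsf b_i}=y_{i,m}^{\mathsf d}$. So $\rho$ extends to a homomorphism $V\to V\ot\B$. The coaction axioms are equalities of homomorphisms, and they hold on generators.

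\emph{The bicharacter.} Put $\beta_z(y_{j,n},y_{i,m})=g_{ij}(\zeta^{n-m}e^z)$. The hypothesis of Proposition \ref{prop:bichar} holds because $g(s)g(1/s)=1$. Let $z=z_2-z_1$, so that $s=\zeta^{n-m}e^z$, and write $g^h=\prod_kg(\zeta^ks)^{h_k}$. Then
\[
\beta_z(y_{j,n}^{f'},y_{i,m}^f)=g^{f'(q)f(q^{-1})},\qquad\partial_z\log g^h=\{(q_i-q_i^{-1})\mathsf ah\}_1 .
\]
With \eqref{eq:beta}, this gives the following values of $S=S(z)$:
\begin{align*}
S(X'\ot X)&=g^{\eps\eps'}X'\ot X,& S(X'\ot H)&=X'\ot(H+\eps'\{\mathsf a\mathsf d\}_1\vac),\\
S(X'\ot\Psi)&=g^{-\eps\eps'\mathsf d}X'\ot\Psi,& S(\Psi'\ot H)&=\Psi'\ot(H+\eps'\{\mathsf a\mathsf d^2\}_1\vac),\\
S(\Psi'\ot\Psi)&=g^{-\eps\eps'\mathsf d^2}\Psi'\ot\Psi,& S(H'\ot H)&=H'\ot H+\{\mathsf a\mathsf b_j\mathsf d\}_2\,\vac\ot\vac.
\end{align*}
For these pairs, \eqref{eq:loc} is (C1)--(C7) with denominators cleared. The reversed pairs follow from \eqref{eq:unit}. So Proposition \ref{prop:bichar} applies to the span of $\vac$ and the generators. Both $\rho$ and $\beta$ are compatible with the shift, so $S(z)$ commutes with $R\ot R$.
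\end{proof}

\section{$\phi$-coordinated modules}\label{sec:mod}

Let $\mathcal O$ be the full subcategory of equivariant $V$-modules on which the fields of the generators satisfy (O1)--(O3). The following is the corrected form of the main theorem of \cite{K}.

\begin{thm}\label{thm:main}
Taking the fields of the generators is an isomorphism from the category of equivariant $V$-modules to the category of multiplicative current systems. In particular, $\mathcal S$ is isomorphic to $\mathcal O$.
\end{thm}

\begin{proof}
Let $V'$ be any $\Z_\wp$-module nonlocal vertex algebra with elements $H_{i,m},\Psi^\pm_{i,m},X^\pm_{i,m}$ that are shifted by $R$, and let $W$ be an equivariant module. We claim that if these elements form a current family, then their fields on $W$ form a current system, and that the converse holds when $W$ is faithful. For (C1)--(C7) this is Lemma \ref{lem:transfer}(ii), since these relations are closed under shifts. Once they hold, the series in (C8), (C9) and \eqref{eq:fuse} are regular on both $V'$ and $W$. By Lemma \ref{lem:transfer}(i), applied $N$ times in the case of (C10), each of (C8)--(C10) then says that a certain vector of $V'$ acts by zero. The vector is the same for $V'$ and for $W$. This proves the claim.

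Taking $V'=V$, we see that an equivariant $V$-module carries a current system. Conversely, a multiplicative current system $U$ on $W$ is compatible by Remark \ref{rem:compat}. By Theorem \ref{thm:Li} and the claim, $U$ is a current family in $\langle U\rangle_\phi$. The resulting homomorphism $V\to\langle U\rangle_\phi$ commutes with $R$ on generators, so $W$ becomes an equivariant $V$-module.

By \eqref{eq:assoc}, the fields of the generators determine $Y_W$, and a linear map that intertwines them intertwines all fields. So the two constructions are mutually inverse functors. The last statement follows from Theorem \ref{thm:pres}.
\end{proof}

\section{The divided powers}\label{sec:div}

Kong's functor is the composite $\mathcal Q:\mathcal R\to\mathcal S\cong\mathcal O$ given by Lemma \ref{lem:res} and Theorem \ref{thm:main}. It leaves vector spaces and linear maps unchanged, so it is faithful. In this section we determine what it forgets.

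\begin{thm}\label{thm:full}
Let $W,W'\in\mathcal R$. A $V$-homomorphism $f:\mathcal QW\to\mathcal QW'$ is $\U_\zeta$-linear if and only if it commutes with $x_i^\pm(0)^{(\wp_i)}$ for all $i\in I$.
\end{thm}

\begin{proof}
The condition is clearly necessary, so assume it. By Theorem \ref{thm:main}, $f$ also commutes with all $H_i(k)$ and $x_i^\pm(n)$. Fix $i$ and a sign, and put $e=x_i^\pm$, $p=\wp_i$, $\omega=q_i^{\pm2}$. We compute in $\U_q$.

By (D2), on the subalgebra generated by the $e(n)$ the operator $\ad H_i(k)$ is $\pm[2]_{q_i^k}d_k$ times a power of $\kappa$, where $d_k$ is a derivation with $d_ke(n)=e(n+k)$. For a Laurent polynomial $G$ put $e[G]=\CT\big(G\,e(z_1)\cdots e(z_p)\big)$. Then $d_ke[G]=e[\pi_kG]$ with $\pi_k=\sum z_a^k$. Relation (D4) gives $e(n+1)e(n)=\omega e(n)e(n+1)$. Hence $e[\sigma_k\sigma_p^n]=\binom pk_\omega e(n)^{p-k}e(n+1)^k$ by \eqref{eq:qbin}. Newton's identity for $\pi_p$ now yields
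\[
d_p\,e(n)^{(p)}+(-1)^pp\,e(n+1)^{(p)}=\sum_{0<k<p}(-1)^{k-1}\frac{\binom pk_\omega}{[p]_{q_i}!}\,d_{p-k}\big(e(n)^{p-k}e(n+1)^k\big).
\]
The right side is a polynomial in the modes of $e$ with coefficients regular at $\zeta$, and $[2]_{\zeta_i^p}=\pm2\neq0$. So if $f$ commutes with $e(n)^{(p)}$, it commutes with $e(n+1)^{(p)}$. Newton's identity in the $z_a^{-1}$ gives $e(n-1)^{(p)}$ in the same way. Thus $f$ commutes with every $e(n)^{(p)}$.

In $\U_\zeta$, the element $e(n)^{(ap+b)}$ with $0\le b<p$ is a scalar multiple of $(e(n)^{(p)})^ae(n)^b$. Also $k_i$ acts as $\zeta_i^{H_i(0)}$ and $\kappa$ as $\gamma$. So $f$ commutes with all the generators \eqref{eq:gens}.
\end{proof}

The extra condition cannot be dropped.

\begin{thm}\label{thm:counter}
\textup{(i)} If $\ell=0$, then some object of $\mathcal O$ is not isomorphic to any $\mathcal QW$.

\textup{(ii)} If $\ell=0$ and $\wp$ is odd and prime to $r$, then $\mathcal Q$ is not full.

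\textup{(iii)} If $(\g,\wp)\ne(\mathfrak{sl}_2,4)$, then for every $\ell$ the functor $\mathcal Q:\mathcal R\to\mathcal O$ is not an equivalence.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} we may replace $\mathcal O$ by $\mathcal S$. We grade $\U_\zeta$ by the affine root lattice $\widehat Q$, with null root $\delta$. Then $x_i^\pm(n)$ has degree $\pm\alpha_i+n\delta$ and $H_i(k)$ has degree $k\delta$.

(i) Take $W=\C$, $x_i^\pm(z)=0$ and $H_i(z)=\wp_i$. Then $\gamma=1$ and $\psi_i^+=\zeta_i^{\wp_i}=\psi_i^-$, so (D1)--(D6) hold. Suppose that $W$ comes from $\mathcal R$. Its only weight has $\lambda(h_i)=\wp_i$, so $\qb{k_i}{\wp_i}_{q_i}$ acts as $1$. The divided powers of $x_i^\pm$ shift weights, so they act as $0$. But by \cite[(2)]{CP}, any vector $w$ killed by all $(x_i^+)^{(s)}$, $s>0$, satisfies
\[
(x_i^+)^{(\wp_i)}(x_i^-)^{(\wp_i)}w=\qb{k_i}{\wp_i}_{q_i}w .
\]
This gives $0=1$.

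(ii) For such $\wp$ there is Lusztig's Frobenius homomorphism $\U_\zeta\to U(\widehat\g)$; see \cite[Chapter 35]{Lu} and \cite[Section 1]{CP}. It sends $k_j$ to $1$. It sends $(x_j^\pm)^{(s)}$ to the classical divided power of order $s/\wp$ if $\wp$ divides $s$, and to $0$ otherwise.

Let $W$ be the pullback of the Verma module of $\widehat\g$ with highest weight $0$ and generator $w$. It is a $\widehat Q$-graded $\U_\zeta$-module whose degrees lie in $\wp\widehat Q$ and are $\le0$. In particular it is smooth. The degree zero part $\C w$ maps isomorphically onto the trivial quotient module, so $w$ has weight $0$ and level $0$. Since $w$ generates $W$, we get $W\in\mathcal R$.

As $\pm\alpha_i+n\delta\notin\wp\widehat Q$, all $x_i^\pm(n)$ act by zero. So the operator $H_i(0)$ is an endomorphism of $W$ in $\mathcal S$. It kills $w$ and multiplies the nonzero vector $(x_i^-)^{(\wp)}w$ by $-2\wp$. Hence it is not $\U_\zeta$-linear.

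(iii) If $\mathcal R\to\mathcal S$ were an equivalence, every $\mathcal S$-subobject of a module in $\mathcal R$ would be a $\U_\zeta$-submodule. Let $w$ generate the Verma module of $\U_q$ with $k_iw=w$ ($i\in I$) and $k_0w=q_0^\ell w$. Let $W\in\mathcal R$ be the specialization of $\U_q^{\rm res}w$ at $\zeta$, and let $W'$ be the $\mathcal S$-subobject generated by $w$. By (D1) and (D2), $W'$ is spanned by the vectors
\[
H_{i_1}(-k_1)\cdots H_{i_s}(-k_s)\,x\,w\qquad(s\ge0,\ k_a>0),
\]
where $x$ is a monomial in the $x_j^\pm(n)$.

Up to a sign and a power of $\kappa$, each $x_j^\pm(n)$ is obtained from a Chevalley generator by braid operators and a diagram automorphism (\cite{Be}, \cite[Theorem 1.2]{CP}). On Chevalley generators, the braid operators have denominators dividing the factorials $[-a_{jk}]_{q_j}!$, for $j\ne k$ in $\widehat I$. These do not vanish at $\zeta$: for $\g\neq\mathfrak{sl}_2$ the inequalities \eqref{eq:order} hold on $\widehat I$, and for $\g=\mathfrak{sl}_2$ we have excluded $[2]_\zeta=0$. So $x$ is a polynomial in the Chevalley generators of $\U_\zeta$, and $xw$ is a combination of monomials in the $x_j^-$ ($j\in\widehat I$) applied to $w$.

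Fix $i\in I$. In degree $-\wp_i\alpha_i$ only $s=0$ can occur, so this component of $W'$ is spanned by $(x_i^-)^{\wp_i}w=0$. But $(x_i^-)^{(\wp_i)}w\ne0$. Hence $W'$ is not a $\U_\zeta$-submodule.
\end{proof}

\begin{rem}
The gap in \cite{K} is in the last step of the proof of its Theorem 3.9. There the fused product of $\wp_i$ currents is set equal to zero, and the divided powers are then recovered by dividing this product by $[\wp_i]_{q_i}$. On a $\U_\zeta$-module both the product and $[\wp_i]_{q_i}$ act by zero. Their ratio is an additional operator, which the currents do not determine.
\end{rem}

\end{document}
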